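\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf\Large The Closed-form Invariant Solutions of the $2+1$-dimensional Cubic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the reductions of the $2+1$-dimensional cubic Schr\"odinger equation by two-dimensional symmetry algebras. For every reduction that fails the Painlev\'e test, and for all parameter values, we determine all closed-form solutions. They coincide with the meromorphic solutions and form eight elementary families, which include a rational self-similar profile and logarithmic spirals. We also decide when the order of the spiral reduction can be lowered.
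\end{abstract}

\section{Introduction}

Our aim is to complete the list of closed-form group-invariant solutions of the cubic Schr\"odinger equation (CSE)
\begin{equation}\label{cse}
i\psi_t+\Delta\psi=a_0|\psi|^2\psi ,
\end{equation}
in which $\psi(t,x,y)$ is complex and $a_0\neq0$ is real. This is a standard envelope equation in optics and in the theory of Bose condensates.

Following the method of Gagnon, Winternitz and coauthors \cite{GW}, \"Ozemir and G\"ung\"or \cite{OG} reduced \eqref{cse} to ordinary differential equations (ODEs) by twelve classes of subalgebras $L_{2,1},\dots,L_{2,12}$. They integrated the reductions of Painlev\'e type. They obtained no solutions from $L_{2,1}$, $L_{2,4}$ and $L_{2,10}$, integrated $L_{2,2}$ and $L_{2,3}$ only for the vortex charges $\pm1/3$, and left the spiral reduction $L_{2,11}$ open. Further particular solutions were later found by hidden symmetries \cite{AF} and by group foliation \cite{AFW}. Such methods cannot show that a list is exhaustive. For autonomous ODEs, exhaustive lists of meromorphic solutions go back to Eremenko \cite{Er}; see \cite{CMNW} for the complex Ginzburg--Landau equation.

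We settle all the remaining reductions, without assuming any form for the solution. Theorem~\ref{T1} lists every solution of these reductions that can be built from algebraic operations, linear ODEs, first order ODEs and abelian functions. Theorem~\ref{T2} shows that, away from three lines in the parameter plane, the spiral reduction cannot be reduced even to second order equations.

Section 2 recalls the symmetry algebra and its subalgebras. Section 3 brings the reductions to a common form. The theorems are stated and proved in Section 4, and Section 5 compares them with earlier work.

\section{The symmetry algebra and its subalgebras}

Let $\rho,\theta$ be polar coordinates and put $I=\psi\partial_\psi+\psi^*\partial_{\psi^*}$. The Lie point symmetries of \eqref{cse} are spanned by
\begin{gather*}
T=\partial_t,\quad P_1=\partial_x,\quad P_2=\partial_y,\quad J=\partial_\theta,\quad
E=i(\psi\partial_\psi-\psi^*\partial_{\psi^*}),\\
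B_1=t\partial_x+\tfrac x2E,\qquad B_2=t\partial_y+\tfrac y2E,\\
D=2t\partial_t+\rho\partial_\rho-I,\qquad
C=t^2\partial_t+t\rho\partial_\rho-tI+\tfrac14\rho^2E .
\end{gather*}
Table~\ref{Tab1} gives the representatives of the two-dimensional subalgebras that lead to ODEs \cite{BPPW,OG}. Here $a,b$ are real and $\varepsilon=\pm1$. As in \cite{OG}, solutions are local, and periodicity in $\theta$ is not required.

\begin{table}[ht]
\caption{The subalgebras}\label{Tab1}
\centering
\begin{tabular}{|c|l||c|l|}\hline
$L_{2,1}$&$J+aE,\ C+T+bE$&$L_{2,7}$&$T+B_1,\ P_2$\\
$L_{2,2}$&$J+aE,\ T$&$L_{2,8}$&$P_1,\ P_2$\\
$L_{2,3}$&$J+aE,\ T+\varepsilon E$&$L_{2,9}$&$B_1,\ P_2$\\
$L_{2,4}$&$J+aE,\ D+bE$&$L_{2,10}$&$J-\varepsilon(C+T)+aE,\ B_1+\varepsilon P_2$\\
$L_{2,5}$&$T,\ P_1$&$L_{2,11}$&$D+aJ+bE,\ T$\\
$L_{2,6}$&$T+\varepsilon E,\ P_1$&$L_{2,12}$&$D+aE,\ P_1$\\ \hline
\end{tabular}
\end{table}

\section{Symmetry reductions}

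The subalgebras $L_{2,8}$ and $L_{2,9}$ give first order equations with elementary solutions, and we set them aside. Each of the other ten reduces \eqref{cse} to
\begin{equation}\label{ode}
\Bigl(\frac{d}{ds}-c\Bigr)^2w=\bigl(Q(s)+i\gamma+a_0|w|^2\bigr)w
\end{equation}
for a complex function $w(s)$. The real constants $c,\gamma$ and the real function $Q$ are given in Table~\ref{Tab2}. The substitutions are as follows.

\begin{itemize}
\item{\bf The subalgebras $L_{2,1},\dots,L_{2,4}$.} Here $\psi=\rho^{-1}e^{i(a\theta+\chi)}w(s)$ and $s=\ln r$, with
\begin{align*}
L_{2,1}:\quad& r=\rho/\sqrt{1+t^2},&&\chi=b\arctan t+tr^2/4,&&(\beta,\kappa)=(b,\tfrac14),\\
L_{2,2}:\quad& r=\rho,&&\chi=0,&&(\beta,\kappa)=(0,0),\\
L_{2,3}:\quad& r=\rho,&&\chi=\varepsilon t,&&(\beta,\kappa)=(\varepsilon,0),\\
L_{2,4}:\quad& r=\rho/\sqrt t,&&\chi=\tfrac b2\ln t+r^2/8,&&(\beta,\kappa)=(\tfrac b2,-\tfrac1{16}).
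\end{align*}
We write $z=r^2=e^{2s}$.

\item{\bf The subalgebras $L_{2,5},L_{2,6},L_{2,7}$.} Respectively,
\[
\psi=w(y),\qquad \psi=e^{i\varepsilon t}w(y),\qquad \psi=e^{i(xt/2-t^3/6)}w(x-t^2/2).
\]

\item{\bf The subalgebra $L_{2,10}$.}
\[
\psi=\frac{w(s)}{\sqrt{1+t^2}}\exp i\Bigl(\frac{x^2+(t^2-1)s^2}{4t}-a\varepsilon\arctan t\Bigr),\qquad
s=\frac{\varepsilon x-yt}{1+t^2}.
\]

\item{\bf The subalgebra $L_{2,11}$.} After a reflection we may take $a\geq0$. Then
\[
\psi=\frac{w(s)}{\rho}\exp\frac{ib(\ln\rho+a\theta)}{1+a^2},\qquad
s=\frac{a\ln\rho-\theta}{\sqrt{1+a^2}} .
\]

\item{\bf The subalgebra $L_{2,12}$.}
\[
\psi=t^{-1/2}w(s)\exp i\bigl(\tfrac a2\ln t+s^2/8\bigr),\qquad s=y/\sqrt t .
\]
\end{itemize}
Where $\sqrt t$ occurs we take $t>0$; time reversal covers $t<0$.

\begin{table}[ht]
\caption{The data in \eqref{ode}}\label{Tab2}
\centering
\begin{tabular}{|c|c|c|c|}\hline
&$c$&$Q$&$\gamma$\\ \hline
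$L_{2,1},\dots,L_{2,4}$&$1$&$a^2+\beta z+\kappa z^2$&$0$\\
$L_{2,5},\ L_{2,6},\ L_{2,7}$&$0$&$0,\quad\varepsilon,\quad s/2$&$0$\\
$L_{2,10}$&$0$&$s^2-a\varepsilon$&$0$\\
$L_{2,11}$&$a/\sqrt{1+a^2}$&$(b^2-1)/(1+a^2)$&$2b/(1+a^2)$\\
$L_{2,12}$&$0$&$a/2-s^2/16$&$1/4$\\ \hline
\end{tabular}
\end{table}

\section{Solutions of the reduced ODEs}

Put $p=w'-cw$ and $\nabla=d/ds-2c$, and define the real quantities $H,X,Y,Z$ by
\[
H=\tfrac{a_0}2|w|^2,\qquad X+iY=\tfrac{a_0}2w^*p,\qquad Z=\tfrac{a_0}2|p|^2-H^2 .
\]
Equation \eqref{ode} gives the polynomial system
\begin{equation}\label{sys}
\begin{gathered}
\nabla H=2X,\qquad \nabla X=Z+3H^2+QH,\qquad \nabla Y=\gamma H,\\
\nabla Z=-2cH^2+2QX+2\gamma Y,\qquad X^2+Y^2=H^3+ZH,
\end{gathered}
\end{equation}
which we continue to complex $s$. Eliminating $X$ and $Z$ gives
\begin{equation}\label{main}
2H\nabla^2H-(\nabla H)^2=4Y^2+4QH^2+8H^3 .
\end{equation}
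Since $(\arg w)'=Y/H$, the pair $H,Y$ determines $w$ up to a constant phase. If $\gamma=0$, then $Y=Y_0e^{2cs}$ with $Y_0$ real.

Lemma~\ref{L1} below shows that the Painlev\'e test for \eqref{sys} amounts to
\begin{equation}\label{P}
c\gamma=0\quad\text{and}\quad
R:=Q''-\tfrac{10}3cQ'+\tfrac83c^2\bigl(Q-\tfrac19c^2\bigr)+2\gamma^2\equiv0 .
\end{equation}
For $L_{2,1},\dots,L_{2,4}$ we have $R=\frac83(a^2-\frac19+2\kappa z^2)$. By Table~\ref{Tab2}, condition \eqref{P} holds exactly for
\begin{itemize}
\item $L_{2,5}$, $L_{2,6}$, $L_{2,7}$ and $L_{2,12}$;
\item $L_{2,2}$ and $L_{2,3}$ with $a^2=1/9$;
\item $L_{2,11}$ with $a=b=0$, where the ODE is that of $L_{2,6}$ with $\varepsilon=-1$.
\end{itemize}
These ODEs are integrated in \cite{GW,OG} by elliptic functions and by the transcendents $P_{II}$ and $P_{IV}$. We treat all other cases.

Let $\Mer$ be the field of meromorphic functions on the whole $s$-plane. We call a solution \emph{meromorphic} if $H\in\Mer$. By \eqref{sys}, $X,Y,Z$ then lie in $\Mer$ and are holomorphic wherever $H$ is. Since $s=\ln r$ in the radial cases, arbitrary branching at $r=0$ and $r=\infty$ is allowed.

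We say that a solution has a \emph{closed form} if $H$ lies in the last member of a chain
\begin{equation}\label{chain}
\Mer=K_0\subset K_1\subset\dots\subset K_n
\end{equation}
of differential fields of meromorphic germs, where each step either has transcendence degree at most one or is strongly normal in Kolchin's sense \cite{Ko}. This admits algebraic operations, quadratures, linear ODEs of any order, first order algebraic ODEs and substitution into abelian functions. It therefore covers the Liouvillian functions and Umemura's classical functions \cite{Um}.

\begin{thm}\label{T1}
Consider a reduction for which \eqref{P} fails. A nonzero solution has a closed form if and only if it is meromorphic, and this happens if and only if it belongs to the following list. The constants $A,B$ are complex, while $\theta_0$ and $\eta_0\ne0$ are real.
\begin{itemize}
\item[\rm(S1)] $L_{2,1}$ with $a_0<0$, $b^2\le a^2-1$, and $L_{2,4}$ with $a_0>0$, $a^2+b^2\le1$:
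\[
w=Ar^2+B,\quad a_0|A|^2=-\kappa,\quad 2a_0\re(AB^*)=-\beta,\quad a_0|B|^2=1-a^2 .
\]
\item[\rm(S2)] $L_{2,10}$ with $a_0<0$, $a\varepsilon\le0$:
\[
w=As+B,\quad a_0|A|^2=-1,\quad \re(AB^*)=0,\quad a_0|B|^2=a\varepsilon .
\]
\item[\rm(S3)] $L_{2,3}$ with $a=0$: $\ \psi=Ae^{i\varepsilon t}$, $\ a_0|A|^2=-\varepsilon$.
\item[\rm(S4)] $\psi=A\rho^{-1}e^{im\theta}$ with $a_0|A|^2=1-m^2$. Here $m=a$ for $L_{2,2}$ and for $L_{2,4}$ with $b=0$, and $m=b/a$ for $L_{2,11}$ with $a\neq0$.
\item[\rm(S5)] $L_{2,4}$ with $a^2=8/9$, $b=0$:
\[
\psi=A\,\frac{e^{ia\theta}}{\rho}\;\frac{9\rho^4-48it\rho^2+8t^2}{9\rho^4-56t^2},\qquad a_0|A|^2=\frac{49}9 .
\]
\item[\rm(S6)] $L_{2,2}$ with $a^2=13/9$:
\[
\psi=A\,\frac{e^{ia\theta}}{\rho}\,(\eta+i)\,e^{i\eta},\qquad \eta=\eta_0\rho^{2/3},\qquad a_0|A|^2=-\frac49 .
\]
\item[\rm(S7)] $L_{2,11}$ with $a\ne0$, $b^2=1+13a^2/9$:
\begin{gather*}
\psi=A\,\frac{e^{ib\theta/a}}{\rho}\Bigl(\eta-\frac{3b}{2a^2}+i\Bigr)e^{i\eta},\\
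\eta=\eta_0\exp\frac{2a(a\ln\rho-\theta)}{3(1+a^2)},\qquad a_0|A|^2=-\frac{4a^2}{9(1+a^2)} .
\end{gather*}
\item[\rm(S8)] $L_{2,11}$ with $a=0$, $b=\pm1$:
\[
\psi=A\rho^{-1+ib}(\theta-\theta_0)\,e^{ib(\theta-\theta_0)^2/3},\qquad a_0|A|^2=-\frac49 .
\]
\end{itemize}
For $L_{2,4}$, the families {\rm(S4)} and {\rm(S5)} also include the companions $e^{2ia\theta+i\rho^2/4t}\psi^*$, obtained by replacing $w$ with $w^*$.
\end{thm}

We find the meromorphic solutions in Sections \ref{sec:growth}--\ref{sec:spiral}. In Section \ref{sec:closed} we show that there are no other closed forms.

\subsection{Poles and growth}\label{sec:growth}

\begin{lem}\label{L1}
Let $H,X,Y,Z$ be formal Puiseux series in $\sigma$, over a field of constants containing $\C$. Assume that they satisfy \eqref{sys} with ${}'=d/d\sigma$ and with $Q$ a power series. If one of them has a pole, then all four are Laurent series, and
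\[
H=\sigma^{-2}+\tfrac23c\,\sigma^{-1}+O(1),\qquad c\gamma=0,\qquad R|_{\sigma=0}=0 .
\]
\end{lem}

\begin{proof}
The operator $\nabla$ raises any positive pole order by exactly one. If $H$ had no pole, then $X$ would have pole order less than one. The last three equations of \eqref{sys} would then show in turn that $Y$, $Z$ and $X$ have no pole. So $H$ has a pole of some order $n>0$.

The pole order of $Y$ is at most $\max(n-1,0)$, and that of $Z$ is at most $\max(2n-1,n)<2n$. Hence
\[
\nabla^2H=6H^2+2QH+2Z
\]
forces $H\sim\sigma^{-2}$. Suppose that $\sigma^{j-2}$ is the first non-integer power in $H$. Non-integer powers in $Y$ and $Z$ then have exponents at least $j-1$ and $j-3$. The terms in $\sigma^{j-4}$ give $(j-2)(j-3)=12$, whose roots are integers. Thus all four series are Laurent series, and $Y=-\gamma\sigma^{-1}+O(1)$.

Write $H=M^2$ with $M=\sigma^{-1}+m_0+m_1\sigma+\cdots$. Equation \eqref{main} becomes
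\[
M''-2cM'+(c^2-Q)M-2M^3=Y^2M^{-3}=\gamma^2\sigma+O(\sigma^2).
\]
With $Q$ and its derivatives evaluated at $\sigma=0$, the powers $\sigma^{-2},\sigma^{-1},\sigma^0$ give
\[
m_0=\frac c3,\qquad m_1=\frac{c^2}{18}-\frac Q6,\qquad m_2=\frac{cQ}6-\frac{Q'}4-\frac{c^3}{54}.
\]
At the power $\sigma^1$ the coefficient $m_3$ drops out, and there remains
\[
8cm_2+\tfrac13cQ'+\tfrac12Q''+\gamma^2=0,
\]
which is $R=0$. Finally, $\gamma e^{-2c\sigma}H=(e^{-2c\sigma}Y)'$ is a derivative, so its residue $-\frac43c\gamma$ vanishes.
\end{proof}

The next lemma is proved by rescaling, a method developed for the Painlev\'e equations by Steinmetz \cite{St}.

\begin{lem}\label{L2}
For each meromorphic solution there is a constant $k$ such that
\[
|H|\le k\bigl(1+|Q|+|Y|^{2/3}\bigr)
\]
at all points whose distance from the poles is at least $1$.
\end{lem}

\begin{proof}
Otherwise $|H|/(1+|Q|+|Y|^{2/3})\to\infty$ along a sequence $s_n$ of such points. Let $N_n$ be the value of $\max(|H|^{1/2},|X|^{1/3},|Z|^{1/4})$ at $s_n$, so that $N_n\to\infty$. Put $s=s_n+\zeta/N_n$ and divide $H,X,Y,Z$ by $N_n^2,N_n^3,N_n^3,N_n^4$. The new functions are holomorphic for $|\zeta|<N_n$. They satisfy \eqref{sys} with data $c/N_n$, $\gamma/N_n^2$ and $Q/N_n^2$. These data tend to zero locally uniformly in $\zeta$, because every $Q$ in Table~\ref{Tab2} satisfies $|Q'|\le\mathrm{const}\,(1+|Q|)$ on $\C$.

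Along a subsequence the values at $\zeta=0$ converge to nonzero initial data for
\[
H'=2X,\quad X'=Z+3H^2,\quad Z'=0,\quad Y=0,\quad X^2=H^3+ZH .
\]
The only constant solution of this system is zero. Hence the limiting $H$ is a Weierstrass function, possibly degenerate, and has a pole. By continuous dependence on the data, the rescaled functions converge to it uniformly on a small circle about this pole. They are holomorphic inside the circle, so we have a contradiction.
\end{proof}

From now on, the symbols $O(e^{ms})$, $o(\cdot)$ and $\sim$ refer to $\re s\to+\infty$, \emph{uniformly in} $\operatorname{Im}s$. By Cauchy's inequalities, such estimates for holomorphic functions may be differentiated. We also need the following fact.
\begin{quote}
(PL) A bounded holomorphic function $f$ on $\re s\ge s_1$ which is $O(e^{-ms})$ for every $m$ vanishes identically.
\end{quote}
Indeed, the Phragm\'en--Lindel\"of principle applied to $e^{ms}f$ gives $|f(s)|\le e^{-m(\re s-s_1)}\sup|f|$ for every $m>0$.

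\begin{lem}\label{L3}
Let $c>0$. Consider a meromorphic solution that has no poles in some right half-plane and satisfies
\[
H\sim ge^{\lambda s},\qquad e^{-2cs}Y\to Y_0,\qquad H-Y^2/H^2\sim g_1e^{\nu s},
\]
where $gg_1\ne0$, $\nu>0$ and $\lambda\le\nu$. If $\gamma\neq0$, assume also that $\lambda=\nu=4c/3$. Then every purely imaginary common period $\omega$ of $Q$, $e^{\lambda s}$ and $e^{2cs}$ is a period of $H$.
\end{lem}

\begin{proof}
Let a tilde denote the shift by $\omega$, which maps solutions to solutions. Put $d=\log(\tilde H/H)\to0$ and $h=\nabla H/H=O(1)$. Dividing \eqref{main} by $4H^2$ gives $\frac14(2h'+h^2)=Q+2H+Y^2/H^2$. Subtracting this from its shift, we obtain
\[
\tfrac14\bigl(2d''+(2h+d')d'\bigr)
=2H(e^d-1)+\frac{Y^2}{H^2}(e^{-2d}-1)+\frac{\tilde Y^2-Y^2}{\tilde H^2}.
\]
The first two terms on the right add up to $(2g_1+o(1))e^{\nu s}d$.

Suppose that $d=O(e^{-ms})$ with $m\geq0$. Then the left side is $O(e^{-ms})$. If $\gamma=0$, the last term vanishes. If $\gamma\ne0$, then
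\[
(\tilde Y-Y)(s)=-\gamma\int_0^\infty e^{-2cv}(\tilde H-H)(s+v)\,dv=O(e^{(\nu-m)s}),
\]
so the last term is $O(e^{(\nu/2-m)s})$. In both cases $d=O(e^{-(m+\nu/2)s})$. Starting from $m=0$, iterating, and applying (PL), we get $d=0$.
\end{proof}

\subsection{Solutions for the subalgebra $L_{2,10}$}

Here $R=2$ and $Y$ is constant. By Lemmas \ref{L1} and \ref{L2}, a meromorphic $H\not\equiv0$ is a polynomial of degree at most two. The left side $2HH''-H'^2$ of \eqref{main} is then constant, and hence so is $(Q+2H)H^2$. Since $Q$ is not constant, this forces $Q+2H=0$. Equation \eqref{ode} becomes $w''=0$, and we obtain exactly (S2).

\subsection{Solutions for the subalgebras $L_{2,1}$, $L_{2,3}$ and $L_{2,4}$}

Let $H\not\equiv0$ be meromorphic. We have $Y=Y_0z$ and $Q\sim qe^{\nu s}$, where $(q,\nu)=(\kappa,4)$ if $\kappa\ne0$, and $(q,\nu)=(\varepsilon,2)$ for $L_{2,3}$. By Lemma~\ref{L1}, poles can occur only where
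\begin{equation}\label{poles}
-2\kappa z^2=a^2-\tfrac19 .
\end{equation}
So they lie on one vertical line of the $s$-plane. For $L_{2,3}$ there are none, since $a^2\neq1/9$.

By Lemma~\ref{L2}, $H$ is bounded in a left half-plane and $H=O(e^{\nu s})$. Moreover, whenever $H=O(e^{ms})$, equation \eqref{main} gives
\begin{equation}\label{boot}
(Q+2H)H^2=-Y_0^2e^{4s}+O(e^{2ms}).
\end{equation}
Taking $m=\nu$ and using the connectedness of a half-plane, we find two possibilities.

\emph{Type I: $H\sim-Q/2$.} Then $Y^2/H^2$ is bounded, and Lemma~\ref{L3} applies with $\lambda=\nu$ and $\omega=\pi i$.

\emph{Type II: $H=o(Q)$.} If $Y_0=0$, then \eqref{boot} improves $m$ to $m-\nu/2$ indefinitely, and $H\equiv0$ by (PL). So $Y_0\ne0$. Now \eqref{boot} improves $m$ to $\max(2,m)-\nu/2$. Iterating, we find
\[
H\sim ge^{(2-\nu/2)s},\qquad qg^2=-Y_0^2 .
\]
Since $H$ is real on the real axis, $g$ is real and $q<0$. Also $H-Y^2/H^2\sim Q$. Lemma~\ref{L3} applies with $\omega=\pi i$ if $\nu=4$, and with $\omega=2\pi i$ if $\nu=2$.

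It follows that $H$ is a rational function of $z$, except that for $L_{2,3}$ with type II it is a rational function of $r$. In each case it is finite at the origin. Put $U=H/z$ and $V=Q+2H$. With primes still denoting $d/ds$, equation \eqref{main} and its derivative read
\begin{subequations}
\begin{align}
2UU''-U'^2-4VU^2&=4Y_0^2,\label{U2}\\
U'''&=4VU'+2V'U.\label{U3}
\end{align}
\end{subequations}
Let $H_0,V_0$ be the values at $z=0$. From \eqref{U2} and the definition of $V$,
\begin{equation}\label{origin}
V_0=1\ \text{ if } H_0\ne0,\qquad V_0=a^2\ \text{ if } H_0=0 .
\end{equation}

\subsubsection{The case $\kappa=0$}

For type I we have $H=-\varepsilon z/2+H_0$, so $V$ is constant. Letting $z\to\infty$ in \eqref{U2} gives $V=-4Y_0^2\le0$. By \eqref{origin}, $H_0=a=Y_0=0$. This is (S3).

For type II we have $\varepsilon=-1$ and $H=gr+H_0$. The coefficient of $r^0$ in \eqref{U3} gives $H_0=g^2>0$, so $V_0=1$. The coefficient of $r^{-1}$ gives $1=4V_0+12H_0$, which is impossible.

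\subsubsection{The case $\kappa\ne0$}

Let $z_1,\dots,z_n$ be the finite poles; by \eqref{poles}, $n\le2$. Lemma~\ref{L1} fixes the principal parts, so $H-S$ is a polynomial in $z$, where
\[
S=\sum_{j=1}^n\Bigl(\frac{4z_jz}{(z-z_j)^2}+\frac{4z_j}{3(z-z_j)}\Bigr).
\]
The expansions of $S$ at $0$ and at $\infty$ are
\[
S=-\frac{4n}3+\frac{8z}3\sum_j\frac1{z_j}+\cdots,\qquad
S=\frac{S_1}z+\frac{S_2}{z^2}+\cdots,
\]
with $S_1=\frac{16}3\sum z_j$ and $S_2=\frac{28}3\sum z_j^2$.

For type I, \eqref{U2} gives $V\to1$ as $z\to\infty$. Thus $V=1+2S$ and $V_0=1-8n/3$. By \eqref{origin}, $V_0\ge0$, so $n=0$ and $V\equiv1$. Equation \eqref{ode} becomes $w''=2w'$ with $a_0|w|^2=1-Q$. This is exactly (S1); the inequalities there express $|\re(AB^*)|\le|A||B|$.

For type II we have $\kappa<0$, so the subalgebra is $L_{2,4}$, and $H=g+S$. If $H_0=0$, then \eqref{U2} at $z=0$ would give $Y_0^2=-a^2U^2\le0$. Hence $H_0\ne0$ and $V_0=1$, that is,
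\begin{equation}\label{c1}
a^2+2g-1=8n/3 .
\end{equation}
In \eqref{U3} we take the coefficient of $z^0$ at the origin, and those of $z^0$ and $z^{-1}$ at infinity:
\begin{equation}\label{c2}
\beta=-\frac{16}3\sum_j\frac1{z_j},\qquad \beta g=-2\kappa S_1,\qquad
g(a^2+2g-1)=-2\kappa S_2-\tfrac32\beta S_1 .
\end{equation}

(i) If $n=0$, then $b=0$, $H=g=(1-a^2)/2$ and $Y_0=\pm g/4$. So $w=Ae^{\pm iz/8}$, which gives (S4) and its companion.

(ii) If $n=1$, then \eqref{c2} and \eqref{poles} give $g=2\kappa z_1^2=\frac19-a^2$. Now \eqref{c1} gives $a^2=-31/9$, which is impossible.

(iii) If $n=2$, then $z_2=-z_1$ and $b=0$. The last equation of \eqref{c2} becomes $\frac{16}3g=\frac{56}3(a^2-\frac19)$. Together with \eqref{c1} and \eqref{poles} this yields
\[
a^2=\tfrac89,\qquad g=\tfrac{49}{18},\qquad z_1^2=\tfrac{56}9,\qquad Y_0=\pm g/4 .
\]
So there are at most two solutions up to a constant phase, and conjugation of $w$ exchanges them.

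To see that they exist, put $w=Ae^{-iz/8}f(v)$ with $v=3z$ and $a_0|A|^2=49/9$. Equation \eqref{ode} becomes
\[
v^2(36f_{vv}-3if_v)+f=49|f|^2f .
\]
The function $f=(v^2-16iv+8)/(v^2-56)$ satisfies
\[
36f_{vv}-3if_v=\frac{48(v^2+280)}{(v^2-56)^2}\,f,\qquad
|f|^2=\frac{v^4+272v^2+64}{(v^2-56)^2}.
\]
Since $48v^2(v^2+280)+(v^2-56)^2=49(v^4+272v^2+64)$, it is a solution. This is (S5).

\subsection{Solutions for the subalgebras $L_{2,2}$ and $L_{2,11}$}\label{sec:spiral}

Now $Q$ and $R$ are constant. Since \eqref{P} fails, Lemmas \ref{L1} and \ref{L2} show that a meromorphic $H\not\equiv0$ is entire, with
\begin{equation}\label{HY}
|H|\le k(1+|Y|^{2/3})\quad\text{on }\C .
\end{equation}

\subsubsection{The case $c=0$}

This is $L_{2,11}$ with $a=0$ and $\gamma=2b\ne0$. From $Y'=\gamma H$ and \eqref{HY} we get $|Y|\le\mathrm{const}\,(1+|s|)^3$. So $H$ is a polynomial of degree at most two, and the left side of \eqref{main} is constant. Differentiating the right side, dividing by $8H$, and differentiating again gives
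\[
\gamma Y+(Q+3H)H'=0,\qquad \gamma^2H+(Q+3H)H''+3H'^2=0 .
\]
The second equation forces $H=-\frac1{18}\gamma^2(s-s_0)^2+\frac16Q$, and the first gives $Y(s_0)=0$. At $s_0$, equation \eqref{main} reduces to $Q(\gamma^2+4Q^2)=0$. Hence $Q=0$, that is, $b=\pm1$, and $Y/H=\gamma(s-s_0)/3$. Therefore
\[
w=A(s-s_0)e^{i\gamma(s-s_0)^2/6},\qquad a_0|A|^2=-\gamma^2/9 .
\]
This function satisfies $w''=\bigl(i\gamma-\frac19\gamma^2(s-s_0)^2\bigr)w$, so it solves \eqref{ode}. It is (S8).

\subsubsection{The case $c>0$}

Replace $s$ by $2cs/3$ and $w$ by $3w/(2c)$. This multiplies $Q$, $\gamma$ and $H$ by $9/(4c^2)$ and makes $c=3/2$, so that $Y'=3Y+\gamma H$. By \eqref{HY} there is $k_1$ such that
\begin{equation}\label{incr}
\frac{\partial|Y|}{\partial\re s}\ge\frac52|Y|\quad\text{wherever } |Y|\ge k_1 .
\end{equation}

On $\re s\ge0$, the function $\Upsilon=e^{-3s}Y$ satisfies $|\Upsilon'|\le\mathrm{const}\,e^{-\re s}(1+|\Upsilon|)$. By Gronwall's inequality it has a real limit $Y_0$ along the positive real axis. The same inequality on vertical segments shows that the limit is $Y_0$ on every horizontal ray. Integrating back from infinity gives $|\Upsilon-Y_0|\le\mathrm{const}\,e^{-\re s}$ throughout $\re s\geq0$. In particular $Y$ is bounded on the imaginary axis. By \eqref{incr} and \eqref{HY}, both $Y$ and $H$ are then bounded on $\re s\le0$.

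(i) Let $Y_0=0$. Then $Y=O(e^{2s})$, so \eqref{incr} forces $|Y|<k_1$ everywhere. By Liouville's theorem, $Y$ and $H$ are constant. Equation \eqref{ode} gives $w=Ae^{-i\gamma s/(2c)}$, which is (S4).

(ii) Let $Y_0\ne0$. Then $H=O(e^{2s})$, and \eqref{main} gives $H\sim ge^{2s}$ with $g$ real and $2g^3=-Y_0^2$. Since $H-Y^2/H^2\sim3ge^{2s}$, Lemma~\ref{L3} shows that $H$ has period $2\pi i$. So $H$ is a quadratic polynomial in $\eta=\eta_0e^s$, where $\eta_0=Y_0/g$. With real constants $\mu$ and $\delta$, and using $\nabla Y=\gamma H$, we can write
\[
H=-\tfrac12\bigl((\eta+\mu)^2+\delta\bigr),\qquad
Y=-\tfrac12\Bigl(\eta^3-\gamma\bigl(\eta^2+\mu\eta+\tfrac13(\mu^2+\delta)\bigr)\Bigr).
\]
The coefficient of $\eta^5$ in \eqref{main} gives $\gamma=-3\mu$. With $\zeta=\eta+\mu$ we then have $Y=-\frac12(\zeta^3+\mu\delta)$, and \eqref{main} reads
\[
\tfrac14\eta^4+3\mu\eta^3+\tfrac12(15\mu^2+7\delta)\eta^2+\cdots
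=(Q-3\delta)\zeta^4+2\mu\delta\zeta^3+(2Q\delta-3\delta^2)\zeta^2+\mathrm{const}.
\]
Comparing the coefficients of $\eta^4,\eta^3,\eta^2$ gives
\[
Q=3\delta+\tfrac14,\qquad \mu(1-\delta)=0,\qquad \delta(1-\delta)=0 .
\]
If $\delta=0$, then $\gamma=0$ and $Q=c^2/9$, so \eqref{P} holds; this is excluded. Hence $\delta=1$ and $Q=13/4$. Integrating $(\arg w)'=Y/H$ we find
\[
w=A(\eta+\mu+i)\,e^{i(\eta+\mu s)},\qquad a_0|A|^2=-1 .
\]
Conversely, direct differentiation shows that this function satisfies
\[
\bigl(\tfrac d{ds}-\tfrac32\bigr)^2w=\bigl((i\zeta-\tfrac32)^2+3i\eta\bigr)w
=\bigl(\tfrac{13}4-3i\mu-|\zeta+i|^2\bigr)w,
\]
which is \eqref{ode}.

In the original scale the conditions are $Q=13c^2/9$, $\mu=-3\gamma/(4c^2)$ and $a_0|A|^2=-4c^2/9$. By Table~\ref{Tab2} they give (S6) and (S7).

In all of (S1)--(S8), $H$ is rational in $s$ or in an exponential of $s$. So these are precisely the meromorphic solutions.

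\subsection{Closed-form solutions are meromorphic}\label{sec:closed}

We follow the scheme that Nishioka and Umemura used for the first Painlev\'e equation \cite{Ni,Um}. Write $u=(H,X,Y,Z)$ for a solution, and assume that \eqref{P} fails.

\begin{lem}\label{L4}
Let $K\supset\Mer$ be a differential field that lies with $u$ in a common differential field. If $K(u)$ has transcendence degree one over $K$, then $u$ is entire.
\end{lem}

\begin{proof}
We may take $K$ algebraically closed. Consider any place of $K(u)/K$ at which some component of $u$ has a pole; such places exist. A uniformizer $\tau$ embeds $K(u)$ in $K((\tau))$, where
\[
\Bigl(\sum f_j\tau^j\Bigr)'=\sum f_j'\tau^j+\tau'\sum jf_j\tau^{j-1}.
\]

Suppose that $\tau'$ has order $1-m\le0$. We can then solve $\sigma'=1$ term by term, with $\sigma\in K((\tau))$ of order $m$. The series $\hat f=\sum_n(-\sigma)^nf^{(n)}/n!$, for $f\in K$, form a field $\hat K$ of constants, and $K((\tau))=\hat K((\sigma^{1/m}))$. In this description the derivation is $d/d\sigma$, and $Q=\sum_n\widehat{Q^{(n)}}\sigma^n/n!$ is a power series. By Lemma~\ref{L1}, $c\gamma=0$ and $R$ vanishes at the place. But $R\in K$, so $R=0$. This contradicts the failure of \eqref{P}.

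Thus $\tau'$ has positive order, and differentiation does not raise pole orders at the place. By \eqref{sys}, $H$ must have a pole there, and \eqref{main} shows that $Y^2/H^3$ takes the value $-2$. So $Y$ has a pole as well. If $\gamma=0$, this is impossible, since $Y\in\Mer$. The reduction is therefore $L_{2,11}$, and $Q$ is constant.

The functions $H$ and $Y$ have the same poles, so $H$ is integral over $K[Y]$. Its conjugates over $K(Y)$ are Puiseux series $\sum_{j\le2/3}h_jY^j$ with $h_{2/3}^3=-1/2$. Substitute such a series in \eqref{main}, using $Y'=2cY+\gamma H$. For $j<2/3$, the coefficient of $Y^{j+4/3}$ expresses $24h_{2/3}^2h_j$ as a differential polynomial over $\C$ in the $h_l$ with $l>j$. By induction, all $h_j$ lie in $\C$.

The minimal polynomial of $H$ therefore has the form $H^n+\sum_l f_l(Y)H^{n-l}$, with $f_l\in\C[Y]$ of degree at most $2l/3$. It follows that the inequality in \eqref{HY} holds along every analytic continuation of $u$. Then $\nabla Y=\gamma H$ keeps $Y$ and $H$ bounded on bounded segments. The same holds for $X$ and $Z$, whose equations are linear once $H$ and $Y$ are given. Hence $u$ is entire.
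\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Let $u$ have a closed form, and assume that it is not entire. By \eqref{sys}, $u$ is algebraic over $K_n$. We show that if $u$ is algebraic over $K_{j+1}$, then it is algebraic over $K_j$.

For a step of transcendence degree at most one, this follows from Lemma~\ref{L4}. For a strongly normal step, take a copy $K'$ of $K_{j+1}$ that is algebraically independent of $K_{j+1}$ over $K_j$. By the definition of strong normality \cite[Ch.~VI]{Ko}, the compositum $K'K_{j+1}$ is generated over $K'$ by finitely many constants. We adjoin them one at a time and apply Lemma~\ref{L4} at each step. This shows that $u$ is algebraic over $K'$. Being algebraic over both $K'$ and $K_{j+1}$, it is algebraic over $K_j$.

Thus $u$ is algebraic over $\Mer$, and each of its branches has a Puiseux expansion at every point of $\C$. A branch that stays finite is holomorphic there, by Cauchy's existence and uniqueness theorem. A branch with a pole is unramified, by Lemma~\ref{L1}. By the monodromy theorem, $u$ is meromorphic. The converse is immediate from the definitions.
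\end{proof}

\subsection{The order of the reduction by $L_{2,11}$}

Because of its algebraic constraint, the system \eqref{sys} has order three. For $b=0$ the first integral $e^{-2cs}Y$ lowers the order to two. There is one further case of this kind. For $a>0$, the substitution $\xi=e^{2cs/3}$, $w=\frac23c\,\xi W(\xi)$ turns \eqref{ode} into
\begin{equation}\label{W}
W_{\xi\xi}=\Bigl(\frac{\ell_1+i\ell_2}{\xi^2}+a_0|W|^2\Bigr)W,\qquad
\ell_1=\frac{9(b^2-1)}{4a^2}-\frac14,\quad \ell_2=\frac{9b}{2a^2}.
\end{equation}
Here $\ell_1+\ell_2^2=(a^2+9)(9b^2-a^2)/(4a^4)$. When $a^2=9b^2$ the potential in \eqref{W} is of Wadati type, and the known invariant for such potentials \cite{KZ} takes the form
\begin{equation}\label{int}
\bigl|W_\xi+i\ell_2W/\xi\bigr|^2-\tfrac12a_0|W|^4=\mathrm{const}.
\end{equation}

\begin{thm}\label{T2}
Consider $L_{2,11}$ with $b\ne0$ and $a^2\ne9b^2$, and a nonzero solution other than {\rm(S4)}, {\rm(S7)} and {\rm(S8)}. Then $H$ lies in no chain \eqref{chain}, even if arbitrary steps of transcendence degree two are admitted. In particular, $H$ satisfies no algebraic ODE of order less than three over $\Mer$, and it cannot be expressed through Painlev\'e transcendents.
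\end{thm}

\begin{proof}
By the descent argument of Section \ref{sec:closed}, it suffices to show that $K(u)$ never has transcendence degree two over an algebraically closed differential field $K\supset\Mer$.

If $a>0$ we pass to \eqref{W}. This changes $u$ by an invertible polynomial map over $\Mer$ and multiplies the derivation by an element of $\Mer$. So we may take $c=0$ in \eqref{sys}, with $Q,\gamma\in K$. The quantity
\[
\Gamma=\gamma(Q''+2\gamma^2)-\gamma'Q'
\]
equals $16b^3$ for $a=0$, and $2\ell_2(\ell_1+\ell_2^2)\xi^{-6}$ for $a>0$. By hypothesis, $\Gamma\ne0$.

Consider the polynomial ring $\mathcal B=K[w,\tilde w,p,\tilde p]$ with the derivation
\[
w'=p,\quad \tilde w'=\tilde p,\quad p'=(Q+i\gamma+2w\tilde w)w,\quad \tilde p'=(Q-i\gamma+2w\tilde w)\tilde w .
\]
Give $w,\tilde w,p,\tilde p$ the weights $1,1,2,2$ and the charges $1,-1,1,-1$. The subring $\mathcal A$ of charge zero is the coordinate ring of \eqref{sys}, through
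\[
H=w\tilde w,\qquad X+iY=\tilde wp,\qquad X-iY=w\tilde p,\qquad Z=p\tilde p-H^2 .
\]

Suppose that the transcendence degree is two. The relations satisfied by $u$ then form a differential prime ideal $\mathfrak p\subset\mathcal A$ of height one. The zero set of $\mathfrak p\mathcal B$ has a three-dimensional component, given by an irreducible polynomial $F$. Minimal primes over a differential ideal are differential, so $F'=\lambda F$ with $\lambda\in\mathcal B$. The component is invariant under the connected group of phase scalings, so $F$ has a definite charge $j$. Hence $\lambda$ has charge zero and weight at most one, which means $\lambda\in K$.

We claim that $j=0$. Expand the top weight part of $F$ along a $\C$-basis of $K$, and set $\tilde w=-w^*$, $\tilde p=-p^*$. This gives a nonzero polynomial first integral, of charge $j$, of the central motion $w''=-2|w|^2w$. After one radial period an orbit returns to its initial state rotated by some angle $\Theta$. Thus $e^{ij\Theta}=1$ for a dense set of orbits, and by continuity for all orbits that are neither circular nor radial. If $j\neq0$, all orbits would be closed. Bertrand's theorem \cite[\S8]{Ar} allows this only for the harmonic and Kepler forces. So $F\in\mathcal A$.

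Put $\En=Z-QH$. Then $\En'=2\gamma Y-Q'H$ and $X^2=H^3+QH^2+\En H-Y^2$. Thus $\mathcal A$ is free over $K[Y,\En]$, with basis $H^n,XH^n$ ($n\geq0$). There is one basis element of each weight $0,2,3,4,\dots$. For $f\in K[Y,\En]$ we have
\[
f'=\Lambda_0f+H\Lambda_1f,\qquad \Lambda_0=\partial+2\gamma Y\partial_{\En},\quad \Lambda_1=\gamma\partial_Y-Q'\partial_{\En},
\]
where $\partial$ differentiates the coefficients. In particular, the weight of $f'$ is at most that of $f$.

Write $F=f+F_1$, where $f$ is the component along the basis element $1$. Suppose that $F_1\neq0$. Let $m$ be its weight, and let $l\geq2$ be the largest weight of a basis element occurring in its terms of weight $m$. We have $(H^n)'=2nXH^{n-1}$, while $(XH^n)'$ equals $(2n+3)H^{n+2}$ plus multiples of lower basis elements. So $F'$ contains a term of weight $m+1$ along the basis element of weight $l+1\geq3$. There is no such term in $\lambda F$. Therefore $F=f$.

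The equation $f'=\lambda f$ now splits into $\Lambda_1f=0$ and $\Lambda_0f=\lambda f$. So $f$ is also annihilated by
\[
[\Lambda_0,\Lambda_1]=\gamma'\partial_Y-(Q''+2\gamma^2)\partial_{\En}.
\]
This operator and $\Lambda_1$ have determinant $\pm\Gamma\ne0$. Hence $f\in K$, which contradicts the irreducibility of $F$.
\end{proof}

\section{Concluding remarks}

Together with the integrations in \cite{GW,OG}, Theorem~\ref{T1} accounts for every subalgebra in Table~\ref{Tab1}. A nonzero closed-form invariant solution comes from a first order reduction, from a reduction satisfying \eqref{P}, or from the list (S1)--(S8). In \cite{OG}, failure of the Painlev\'e property was taken as evidence that an equation cannot be integrated. Theorem~\ref{T1} proves this in a precise sense and identifies the exceptional solutions. For $L_{2,11}$, the Painlev\'e test is passed only for $a=b=0$, and the order can be lowered only when $b(a^2-9b^2)=0$. Apart from $a=b=0$, closed forms other than (S4) occur only on the hyperbola $9b^2-13a^2=9$.

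The solution (S5) belongs to the defocusing equation. It is singular at $\rho=0$ and on the moving circle $9\rho^4=56t^2$. The solutions (S6)--(S8) belong to the focusing equation and are smooth on the universal cover of the punctured plane. Like the solutions of charge $1/3$ in \cite{OG}, none of these four is periodic in $\theta$. The solutions (S1) with integer $a$ are single-valued, and (S2) is smooth everywhere.

To our knowledge, the two theorems and the solutions (S5)--(S7) are new. We claim no priority for the simple families (S1)--(S4). Solutions of the types (S3) and (S4) already arise from three-dimensional subalgebras in \cite{OG}, and elementary radial solutions are collected in \cite{AF,AFW}. We claim none for (S8) either. The abstract of \cite{ICC} describes a qualitative study of a third order system for an invariant vortex solution with a distinguished trajectory, and this appears to be the case $a=0$ of $L_{2,11}$. The classification in \cite{CMNW} concerns travelling waves for a non-real ratio of the nonlinear and dispersive coefficients, whereas this ratio is real in \eqref{ode}. Solutions invariant only under a one-dimensional subalgebra satisfy partial differential equations and are not covered here.

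\end{document}
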